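\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\dk}{\frac{dk}{(2\pi)^3}}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{\textbf{#1}}}
\DeclareMathOperator{\sinc}{sinc}

\title{Uniqueness at All Densities and a Convergent Lee--Huang--Yang Series\\ in the Simplified Approach to the Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the density in Lieb's Simple Equation for the three-dimensional Bose gas is a strictly increasing function of the energy. This holds at all energies, for every non-negative even potential that is integrable outside a ball, hard cores included. It settles the monotonicity conjecture of Carlen, Jauslin and Lieb for these potentials, and makes the solution unique at fixed density. For hard spheres, a solution exists exactly when $\rho$ is below a finite density $\rho_*$, at which the energy diverges like $(\rho_*-\rho)^{-2}$. We also show that the two-term hard-core asymptotics of Bahri and Jauslin are the beginning of convergent power series in $\sqrt\rho$, and we compute the next terms. For the energy,
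\[
e=2\pi\rho\Bigl(1+\frac{128}{15\sqrt\pi}\sqrt\rho+\Bigl(\frac{8192}{75\pi}-\frac{16\pi}{3}\Bigr)\rho+\cdots\Bigr).
\]
In particular, the Simple Equation does not produce Wu's logarithmic correction.
\end{abstract}

\section{Introduction}

The ground state energy per particle of a dilute Bose gas of density $\rho$ and scattering length $a$ is expected to be
\begin{equation}\label{eq:wu}
e=2\pi\rho a\Bigl(1+\frac{128}{15\sqrt\pi}\sqrt{\rho a^3}+8\Bigl(\frac{4\pi}3-\sqrt3\Bigr)\rho a^3\log(\rho a^3)+O(\rho)\Bigr).
\end{equation}
The second term is due to Lee, Huang and Yang (LHY) \cite{LHY57}, and the third to Wu \cite{Wu59}. The first two are now theorems for soft potentials \cite{LY98,YY09,FS20} and for hard spheres \cite{FS22,BBCOS26}. The third is known as an upper bound for soft potentials \cite{BOSS25}. Much less is understood away from the dilute limit.

Lieb's Simplified Approach \cite{Li63} replaces the many-body problem by a closed equation for a pair correlation function $1-u$. The derivation is heuristic, but the equation makes sense at any density. Its most tractable version was analysed by Carlen, Jauslin and Lieb \cite{CJL20,CJL21}.

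\begin{definition}[Simple Equation]
Let $v\ge0$ belong to $L^1(\R^3)\cap L^q(\R^3)$ for some $q>3/2$. The Simple Equation, for $e,\rho>0$ and an integrable function $0\le u\le1$, is
\begin{equation}\label{eq:simple}
(-\Delta+4e+v)u=v+2e\rho\,u*u,\qquad \rho\int u=1 .
\end{equation}
\end{definition}

Given the first equation, the second is equivalent to $e=\frac\rho2\int v(1-u)$. For hard spheres, with $a=1$, we use the formulation of Bahri and Jauslin \cite{BJ26}; see \cite{CHJL21} for earlier numerical work. We write $B_1$ for the closed unit ball.

\begin{definition}[Hard-Core Simple Equation]
The hard-core Simple Equation, for $e,\rho>0$ and a continuous integrable function $0\le\tau\le1$, is
\begin{equation}\label{eq:hc}
(-\Delta+4e)\tau=2e\rho\,\tau*\tau\ \text{ outside }B_1,\qquad \tau=1\ \text{ on }B_1,\qquad \rho\int\tau=1 .
\end{equation}
\end{definition}

Both equations are known to have exactly one solution, with some density $\rho(e)$, when the \emph{energy} is prescribed \cite{CJL20,BJ26}. In the physical problem it is the \emph{density} that is prescribed, so one needs to invert $e\mapsto\rho(e)$. It was conjectured in \cite{CJL20} that this map is strictly increasing. For radial $v$ with $(1+|x|^4)v\in L^1\cap L^2$, this was proved in \cite[Theorem~1.3]{CJL21} in the ranges $e<\sqrt2\pi^3/\|v\|_1^2$ and $e>8\|v\|_2^4/\pi^4$. Both ranges disappear in the hard-core limit. Accordingly, \cite{BJ26} proves the LHY formula for \eqref{eq:hc}, with relative error $o(\sqrt\rho)$, and leaves uniqueness at fixed density open.

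Our first result determines the number of solutions at every density.

\begin{theorem}[Uniqueness at Fixed Density]\label{thm:hc}
There is a number $\rho_*\in[\frac3{8\pi},\frac3{4\pi}]$ such that \eqref{eq:hc} has exactly one solution $(\tau,e)$ if $0<\rho<\rho_*$, and none if $\rho\ge\rho_*$. The energy $e=e(\rho)$ is continuous and strictly increasing, and for all $\rho\in(0,\rho_*)$,
\begin{equation}\label{eq:global}
\frac1{60}\Bigl(\frac\pi e+\frac{2\pi}{\sqrt e}\Bigr)\le\frac1\rho-\frac1{\rho_*}\le24\Bigl(\frac\pi e+\frac{2\pi}{\sqrt e}\Bigr).
\end{equation}
In particular, $(\rho_*-\rho)^2e(\rho)$ stays between two positive constants as $\rho\uparrow\rho_*$.
\end{theorem}

The second result continues the LHY formula to all orders.

\begin{theorem}[LHY Series]\label{thm:LHY}
For small $\rho$, the hard-core energy is the sum of a convergent power series in $\sqrt\rho$, which begins
\begin{equation}\label{eq:LHY}
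e(\rho)=2\pi\rho\Bigl(1+\frac{128}{15\sqrt\pi}\sqrt\rho+\Bigl(\frac{8192}{75\pi}-\frac{16\pi}3\Bigr)\rho+O(\rho^{3/2})\Bigr).
\end{equation}
\end{theorem}

Thus no logarithm appears at any order. If \eqref{eq:wu} is correct for hard spheres, the agreement between the Simple Equation and the Bose gas ends with the LHY term.

\subsection{Condensate Fraction}

The condensate fraction is computed by perturbing the equation with a parameter $\mu\ge0$ \cite{CJL21}. For the hard core, the perturbed equation of \cite{BJ26} is
\begin{equation}\label{eq:mu}
\begin{gathered}
(-\Delta+4e+2\mu)\tau=2e\rho\,\tau*\tau\ \text{ outside }B_1,\qquad\tau=1\ \text{ on }B_1,\\
e(1-M)^2=\mu M,\qquad M:=\rho\int\tau\le1 .
\end{gathered}
\end{equation}
If $e_\mu$ denotes the energy of its solution at fixed $\rho$, the condensate fraction is $\eta:=1-\partial_\mu e_\mu|_{\mu=0^+}$. The first two terms of the following expansion were obtained in \cite{BJ26}.

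\begin{theorem}[Condensate Fraction]\label{thm:cf}
Let $\rho$ be small. For all sufficiently small $\mu\ge0$, \eqref{eq:mu} has exactly one solution whose energy $e_\mu$ is close to $e(\rho)$, and $\mu\mapsto e_\mu$ is $C^1$. The condensate fraction is the sum of a convergent power series in $\sqrt\rho$, which begins
\begin{equation}\label{eq:cf}
\eta=1-\frac8{3\sqrt\pi}\sqrt\rho-\Bigl(\frac{2048}{45\pi}-\frac{8\pi}3\Bigr)\rho+O(\rho^{3/2}).
\end{equation}
\end{theorem}

\subsection{Proof strategy: bounds that are uniform in the potential}

Theorem~\ref{thm:hc} is a special case of a result that covers soft and hard potentials together. We call a measurable $v:\R^3\to[0,\infty]$ \emph{admissible} if it is even, not almost everywhere zero, and integrable outside some ball. We call it \emph{regular} if it is also bounded and compactly supported. The truncations $v_m:=\min\{v,m\}\mathbf 1_{\{|x|\le m\}}$ of an admissible potential are regular for large $m$. By the Trotter product formula, the operators
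\[
P_{e,m}:=4e(-\Delta+4e+v_m)^{-1}
\]
have symmetric non-negative kernels, which decrease with $m$ and are bounded by the kernel of $4e(-\Delta+4e)^{-1}$. Let $P_e$ be the operator with the limiting kernel, and set
\[
\theta_e:=1-P_e1\in[0,1],\qquad\Theta(e):=\int\theta_e .
\]
These objects involve only the linear two-body problem. The Simple Equation for $v$ is
\begin{equation}\label{eq:gen}
u=\theta_e+\frac\rho2P_e(u*u),\qquad0\le u\le1,\qquad\rho\int u=1 .
\end{equation}

The monotone convergence theorem for quadratic forms identifies $P_e$ in the two cases above. If $v\in L^1\cap L^q$, then $P_e=4e(-\Delta+4e+v)^{-1}$, and \eqref{eq:gen} is the integral form of \eqref{eq:simple} used in \cite{CJL20}. If $v=\infty$ on $B_1$ and $v=0$ elsewhere, then $P_e/4e$ is the Dirichlet resolvent outside $B_1$, and \eqref{eq:gen} is the integral form of \eqref{eq:hc}. In that case $\theta_e=1$ on $B_1$ and $\theta_e(x)=\exp(-2\sqrt e(|x|-1))/|x|$ outside, so
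\begin{equation}\label{eq:Thetahc}
\Theta(e)=\frac{4\pi}3+\frac{2\pi}{\sqrt e}+\frac\pi e\qquad\text{for the hard core.}
\end{equation}

\begin{theorem}[Monotonicity]\label{thm:mono}
Let $v$ be admissible. For each $e>0$, \eqref{eq:gen} has exactly one solution $(u,\rho(e))$, and for all $0<e_1<e_2$,
\begin{equation}\label{eq:mono}
0<\frac1{60}\bigl(\Theta(e_1)-\Theta(e_2)\bigr)\le\frac1{\rho(e_1)}-\frac1{\rho(e_2)}\le24\bigl(\Theta(e_1)-\Theta(e_2)\bigr).
\end{equation}
The map $e\mapsto\rho(e)$ is an increasing homeomorphism from $(0,\infty)$ onto an interval $(0,\rho_*)$. If $v\in L^1$, then $\rho_*=\infty$, so that there is exactly one solution $(u,e)$ at every density.
\end{theorem}

Since the constants in \eqref{eq:mono} are absolute, it is enough to treat regular potentials and pass to the limit (Section~\ref{sec:iter}). Reaching the hard core through uniform soft-core estimates is also the strategy of \cite{BJ26}. For regular $v$ we start from a formula of \cite{CJL21}, which can be written as
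\begin{equation}\label{eq:ratio}
\frac{e\rho'(e)}{\rho(e)}=\frac{\ip{\psi}{2p-p*p}}{\ip\psi{p*p}} .
\end{equation}
Here $\ip fg=\int fg$, $p=\rho u$, and $\psi\ge0$ solves the linearised equation. The difficulty is the sign of the numerator. In Section~\ref{sec:lin} we show that $\frac16(1-u)\le\psi\le1-u$ for all $v$ and $e$. To do so we write $p$ as a mixture of random-walk distributions, which spread out at a universal rate in three dimensions. In Section~\ref{sec:mono} this comparison reduces the positivity of the numerator, in Fourier space, to the inequality $10+18r-17r^2\ge0$ on $[0,\sqrt2]$.

Theorems~\ref{thm:LHY} and~\ref{thm:cf} are proved in Sections~\ref{sec:LHY} and~\ref{sec:cf}. There we turn the hard-core equation into a fixed-point problem on $B_1$ that is holomorphic in $\sqrt e$.

\begin{remark}[Scope]
Evenness is automatic for a pair interaction between identical particles, and it includes the radial potentials of \cite{CJL21,BJ26}. The setting of \cite{CJL20} also allows non-even $v$ and other dimensions, which we do not treat. Nor do we settle the second conjecture of \cite{CJL20}, that $\rho e(\rho)$ is convex at all densities. The constants $1/60$ and $24$ have not been optimised.
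\end{remark}

%=====================================================================
\section{Iterative Construction at Fixed Energy}\label{sec:iter}
%=====================================================================

We begin with the two-body quantity $\Theta$. Since the kernel of $P_e$ is symmetric,
\begin{equation}\label{eq:intP}
\int P_ef=\int(1-\theta_e)f\qquad\text{for }f\in L^1 .
\end{equation}

\begin{lemma}[Two-body problem]\label{lem:Theta}
For admissible $v$, the function $\Theta$ is finite, positive, continuous and strictly decreasing, and $\Theta(e)\to\infty$ as $e\to0$. Moreover $4e\Theta(e)\le\int v$. For regular $v$,
\begin{equation}\label{eq:Theta'}
-e\Theta'(e)=\int\theta_e(1-\theta_e).
\end{equation}
\end{lemma}

\begin{proof}
For regular $v$ we have $\theta_e=(-\Delta+4e+v)^{-1}v$. Hence $e\partial_e\theta_e=-P_e\theta_e$ in $L^1$, which gives \eqref{eq:Theta'}. Also
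\begin{equation}\label{eq:var}
4e\Theta(e)=\int v(1-\theta_e)=\min_{\phi\in H^1}\int\bigl(|\nabla\phi|^2+4e\phi^2+v(1-\phi)^2\bigr),
\end{equation}
the minimiser being $\theta_e$. The minimum is at most $\int v$. By Sobolev's inequality it is bounded below by a positive number independent of $e$.

For admissible $v$, the functions $\theta_{e,m}:=1-P_{e,m}1$ increase to $\theta_e$, so these two bounds persist. In \eqref{eq:var} for $v_m$, choose $\phi\in C_c^\infty$ equal to $1$ on a ball outside which $v$ is integrable. This bounds $\theta_{e,m}$ in $L^1$ and in $H^1$, uniformly in $m$. Thus $\theta_e$ is a non-zero element of $L^1\cap H^1$. Such a function is not an indicator function, so $\int\theta_e(1-\theta_e)>0$. Finally, integrating \eqref{eq:Theta'} for $v_m$ and using dominated convergence,
\[
\Theta(e_1)-\Theta(e_2)=\int_{e_1}^{e_2}\frac{de}e\int\theta_e(1-\theta_e).
\]
This gives continuity and strict monotonicity.
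\end{proof}

The next lemma adapts the monotone iteration of \cite[Section~3]{CJL20}, which is also used in \cite{BJ26}. The case $\beta=1$ is \eqref{eq:gen}, with $V=1/\rho$. The case $\beta<1$ will be needed for \eqref{eq:mu}.

\begin{lemma}[Existence, uniqueness and stability]\label{lem:iter}
Let $v$ be admissible, $e>0$ and $0<\beta\le1$. There is exactly one non-zero integrable $u\ge0$ such that
\begin{equation}\label{eq:beta}
u=\theta_e+\frac\beta{2V}P_e(u*u),\qquad V:=\int u .
\end{equation}
It is even, $u\le1$, and $\Theta(e)\le V\le2\Theta(e)$. The solutions for $v_m$ converge to $u$ in $L^1$ as $m\to\infty$. For regular $v$, the map $e\mapsto u$ is continuous in $L^1$.
\end{lemma}

\begin{proof}
We drop the index $e$.

\step{Existence.} Let $Q_0=0$ and, for $n\ge0$,
\[
u_n=\theta+PQ_n,\quad U_n=\int u_n,\quad W_n=\frac2{2-\beta}\int\theta(1-Q_n),\quad Q_{n+1}=\frac{\beta\,u_n*u_n}{2W_n}.
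\]
By \eqref{eq:intP},
\begin{equation}\label{eq:balance}
2U_n=(2-\beta)W_n+2\int Q_n .
\end{equation}
We claim that $U_n\le W_n$ and $0\le Q_n\le Q_{n+1}\le\beta/2$. This is clear for $n=0$. If it holds for $n-1$, then $u_{n-1}\le u_n\le1$ and $\Theta\le W_n\le W_{n-1}$, so $Q_n\le Q_{n+1}$. Moreover $2\int Q_n=\beta U_{n-1}^2/W_{n-1}\le\beta U_n$, so \eqref{eq:balance} gives $U_n\le W_n$. Since $u_n*u_n\le U_n$, it follows that $Q_{n+1}\le\beta/2$.

Therefore $u_n\uparrow u\le1$, $U_n\uparrow V=\int u$ and $W_n\downarrow W$, with $\Theta\le V\le W\le W_0\le2\Theta$. In the limit, \eqref{eq:balance} becomes $(W-V)((2-\beta)W-\beta V)=0$. This forces $W=V$, so $u$ solves \eqref{eq:beta}.

\step{Uniqueness.} Let $(\tilde u,\tilde V)$ be a solution, and put $\tilde Q=\beta\tilde u*\tilde u/(2\tilde V)$. Integrating \eqref{eq:beta} gives $\tilde V=\frac2{2-\beta}\int\theta(1-\tilde Q)$. If $\tilde Q\ge Q_n$, then $\tilde u\ge u_n$ and $\tilde V\le W_n$, so $\tilde Q\ge Q_{n+1}$. By induction, $\tilde u\ge u$ and $\int\tilde u\le\int u$. Hence $\tilde u=u$. In particular $u$ is even, and it is radial if $v$ is.

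\step{Stability.} Suppose that $\theta^{(j)}\to\theta$ in $L^1$ and $P^{(j)}\to P$ strongly on $L^1$. This holds in both situations of the lemma, by dominated convergence and by the resolvent identity, respectively. By induction on $n$, using \eqref{eq:balance}, $u_n^{(j)}\to u_n$ in $L^1$ and $W_n^{(j)}\to W_n$. Since $\|u-u_n\|_1\le W_n-U_n$, and likewise for each $j$,
\[
\limsup_{j\to\infty}\|u^{(j)}-u\|_1\le2(W_n-U_n).
\]
The right side tends to $0$ as $n\to\infty$.
\end{proof}

%=====================================================================
\section{The Linearised Soft-Core Equation}\label{sec:lin}
%=====================================================================

In this section $v$ is regular and $V(e)=1/\rho(e)$. We wish to compare $eV'(e)$ with $e\Theta'(e)$. Replacing $v(x)$ by $s^{-1}v(x/\sqrt s)$, $u(x)$ by $u(x/\sqrt s)$ and $e$ by $e/s$ preserves \eqref{eq:gen}, and multiplies both $V$ and $\Theta$ by $s^{3/2}$. We may therefore work at
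\[
4e=1 .
\]
We write $P,\theta,u,\rho,V$ for the objects at this energy, and $\hat f(k)=\int\exp(ik\cdot x)f(x)\,dx$. Let $G$ be the kernel of $(1-\Delta)^{-1}$, a probability density with $\hat G=(1+k^2)^{-1}$. Set
\[
p:=\rho u,\qquad g:=1-u,\qquad S:=2\rho vg,\qquad\sigma:=G*S,\qquad T:=G*\sigma .
\]
The Simple Equation reads $(1-\Delta)u=vg+\frac12p*u$, that is,
\begin{equation}\label{eq:p}
2p=\sigma+G*p*p .
\end{equation}
It follows that $p,S,\sigma,T$ are even probability densities, and, as $p\le\rho$, that
\begin{equation}\label{eq:sup}
\sigma\le2\rho,\qquad T\le2\rho .
\end{equation}
Next, $g=P(1-\frac12p*u)$ with $0\le p*u\le1$, and $\theta=G*(v(1-\theta))$. Hence
\begin{equation}\label{eq:gtheta}
\tfrac12(1-\theta)\le g\le1-\theta,\qquad\rho\theta\le\sigma\le2\rho\theta .
\end{equation}

Let $r:=1-\hat G\hat p\ge0$. The Fourier transform of \eqref{eq:p} gives
\begin{equation}\label{eq:r}
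\hat\sigma=(1+r)\hat p,\qquad r=\sqrt{1-\hat T}\le\sqrt2,\qquad(1+k^2)r\ge|k|\sqrt{k^2+2},
\end{equation}
where we used $|\hat T|\le\hat G^2$. Define positive numbers $c_n,\gamma_j$ by
\[
1-\sqrt{1-z}=\sum_{n\ge1}c_nz^n,\qquad\frac1{\sqrt{1-z}}=\sum_{j\ge0}\gamma_jz^j .
\]
Then $\sum_nc_n=1$ and $(1+r)^{-1}=\sum_nc_n\hat T^{n-1}$, so
\begin{equation}\label{eq:mixture}
p=\sum_{n\ge1}c_n\pi_n,\qquad\pi_n:=\sigma*T^{*(n-1)} .
\end{equation}
This kind of expansion was used in \cite{CJLL21} to describe the solutions of $f\ge f*f$.

\subsection{The difference quotient}

We use symmetric finite differences, in the manner of \cite[Section~3]{CJL21} and \cite{BJ26}. For $t\in[\frac12,2]$, let $P^t,\theta^t,u^t,p^t,V^t$ be the objects at energy $t/4$; here $t$ is a label and not a power. Set
\[
\bar p^t:=\tfrac12(p+p^t),\qquad L^tf:=(-\Delta+v+t)f-t\,\bar p^t*f .
\]

\begin{lemma}\label{lem:Phi}
The equation $L^t\Phi^t=v$ has exactly one solution in $L^2$. It is even, $0\le\Phi^t\le1$, and $\Phi^t\to\Phi:=\Phi^1$ weakly in $L^2$ as $t\to1$. With $\psi^t:=1-\Phi^t$,
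\begin{equation}\label{eq:fd}
t\,(V^t-V)\,\ip{\psi^t}{p*p^t}=-(t-1)\,V\,\ip{\psi^t}{2p-p*p}.
\end{equation}
\end{lemma}

\begin{proof}
Start from $\Phi_0=0$ and put $\Phi_{n+1}=\theta^t+P^t(\bar p^t*\Phi_n)$. This sequence increases and takes values in $[0,1]$. With $R=(t-\Delta)^{-1}$ we have $\theta^t\le Rv$, and the kernel of $P^t$ is at most that of $tR$. So $\Phi_n$ is bounded by the function whose Fourier transform is
\[
\frac{\hat v}{t+k^2}\sum_{j<n}\zeta^j=\frac{(1-\zeta^n)\,\hat v}{k^2+t(1-\widehat{\bar p^t})},\qquad\zeta:=\frac{t\,\widehat{\bar p^t}}{t+k^2}\in[-1,1].
\]
By \eqref{eq:r},
\[
k^2+t(1-\widehat{\bar p^t})\ge\tfrac14(k^2+1-\hat p)\ge\tfrac14|k|\sqrt{k^2+2},
\]
and the reciprocal of the right side is in $L^2(\R^3)$. Thus $\Phi^t:=\lim_n\Phi_n$ is a solution, and it is bounded in $L^2$ uniformly in $t$.

If $f\in L^2$ and $L^tf=0$, then $f\in H^2$ and $0=\ip f{L^tf}\ge\|\nabla f\|_2^2$, so $f=0$. This gives uniqueness, and hence evenness. By Lemma~\ref{lem:iter}, $p^t\to p$ in $L^1$ as $t\to1$. So every weak limit point of $\Phi^t$ solves the equation at $t=1$, and equals $\Phi$.

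To prove \eqref{eq:fd}, write the Simple Equation as $(-\Delta+v)u^t=v-tV^t(p^t-\frac12p^t*p^t)$. For $f:=u^t-u=V^tp^t-Vp$, expanding $\bar p^t*f$ gives
\begin{equation}\label{eq:Lf}
L^tf=-\frac{t-1}2V\,(2p-p*p)-\frac t2(V^t-V)\,p*p^t .
\end{equation}
Both $f$ and $(-\Delta+v+t)f$ lie in $L^1\cap L^2$. Since $\psi^t=P^t(\bar p^t*\psi^t)$ and $P^t$ is symmetric,
\[
\ip{\psi^t}{(-\Delta+v+t)f}=\ip{\bar p^t*\psi^t}{tf}=\ip{\psi^t}{t\,\bar p^t*f}.
\]
So $\ip{\psi^t}{L^tf}=0$, and \eqref{eq:Lf} gives \eqref{eq:fd}.
\end{proof}

\subsection{A universal lower bound on $\psi$}

Let $\psi:=1-\Phi$. We will use the following case of a theorem of Bobkov and Chistyakov \cite[Theorem~1]{BC14}, which rests on the sharp Young inequality. If $f_1,\dots,f_N$ are probability densities on $\R^3$, all bounded by $K$, then
\begin{equation}\label{eq:BC}
\|f_1*\dots*f_N\|_\infty\le\exp(\tfrac32)\,N^{-3/2}K .
\end{equation}

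\begin{lemma}[Comparison]\label{lem:psi}
We have $p*\psi\ge\frac16$ and $\frac16g\le\frac16(1-\theta)\le\psi\le g$.
\end{lemma}

\begin{proof}
We prove the upper bound first, and use it to obtain the lower bound.

\step{Upper bound.} We have $u=\theta+\frac12P(p*u)$ and $\Phi=\theta+P(p*\Phi)\ge\theta+\frac12P(p*\Phi)$. Hence $\sup(u-\Phi)_+\le\frac12\sup(u-\Phi)_+$. So $u\le\Phi$, that is, $\psi\le g$.

\step{Averages of $\Phi$.} From $(1-\Delta)\Phi=v\psi+p*\Phi$ we get
\begin{equation}\label{eq:Phihat}
\hat\Phi=\frac{\hat G\,\widehat{v\psi}}r=\sum_{j\ge0}\gamma_j\hat T^j\hat G\,\widehat{v\psi}.
\end{equation}
The partial sums are bounded by $\|v\|_1/(|k|\sqrt{k^2+2})$, so the series converges in $L^2$. By the upper bound, $G*(v\psi)\le G*(vg)=\sigma/(2\rho)$. Therefore
\[
\Phi\le\frac1{2\rho}\sum_{j\ge0}\gamma_j\pi_{j+1}.
\]
By \eqref{eq:sup}, $\pi_n*\pi_{j+1}$ is a convolution of $n+j+1$ probability densities bounded by $2\rho$. When we apply \eqref{eq:BC}, the factors of $\rho$ cancel:
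\[
\pi_n*\Phi\le\exp(\tfrac32)\sum_{j\ge0}\frac{\gamma_j}{(n+j+1)^{3/2}}
=\frac{2\exp(\frac32)}{\sqrt\pi}\int_0^\infty\Bigl(\frac s{1-\exp(-s)}\Bigr)^{1/2}\exp(-(n+1)s)\,ds .
\]
Now $1-\exp(-s)\ge s\exp(-s/2)$ and $2\exp(\frac32)/\sqrt\pi<5.06$. Thus, for $n\ge5$,
\[
\pi_n*\Phi\le\frac{5.06}{n+\frac34}\le\frac{24}{23}\cdot\frac{5.06}{n+1}\le\frac{16}{3(n+1)} .
\]

\step{Lower bound.} The first four coefficients $c_n$ are $\frac12,\frac18,\frac1{16},\frac5{128}$. Since $\sum_nc_n=1$ and $\sum_n\frac{c_n}{n+1}=\int_0^1(1-\sqrt{1-z})\,dz=\frac13$,
\[
\sum_{n\ge5}c_n=\frac{35}{128},\qquad\sum_{n\ge5}\frac{c_n}{n+1}=\frac7{384}.
\]
As $\psi\ge0$, we may drop the first four terms of \eqref{eq:mixture}, and
\[
p*\psi\ge\sum_{n\ge5}c_n(1-\pi_n*\Phi)\ge\frac{35}{128}-\frac{16}3\cdot\frac7{384}=\frac{203}{1152}>\frac16 .
\]
Finally $\psi=P(p*\psi)\ge\frac16(1-\theta)\ge\frac16g$, by \eqref{eq:gtheta}.
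\end{proof}

%=====================================================================
\section{Monotonicity of the Density}\label{sec:mono}
%=====================================================================

We now estimate the numerator of \eqref{eq:ratio}, keeping the notation of Section~\ref{sec:lin}.

\begin{lemma}\label{lem:num}
For regular $v$ and $4e=1$,
\[
\frac\rho{60}\int\theta(1-\theta)\le\ip\psi{2p-p*p}\le4\rho\int\theta(1-\theta).
\]
\end{lemma}

\begin{proof}
All functions in this proof are real and even, so their Fourier transforms are real. By Lemma~\ref{lem:psi} we can write $\psi=hg$ with $\frac16\le h\le1$. Then $v\psi=\frac V2hS$, and \eqref{eq:Phihat} becomes
\begin{equation}\label{eq:Phih}
2r\hat\Phi=V\hat G\,\widehat{hS}.
\end{equation}
By \eqref{eq:p}, $2p-p*p=\sigma-(p*p-G*p*p)$, and the term in parentheses has integral zero. Hence
\begin{equation}\label{eq:split}
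\ip\psi{2p-p*p}=\ip\psi\sigma+Z,\qquad Z:=\ip\Phi{p*p-G*p*p}=\int k^2\hat G\hat p^2\hat\Phi\,\dk .
\end{equation}
The function $S-\sigma=-\Delta\sigma$ also has integral zero. So, by \eqref{eq:r}, for $f=u$ or $f=\Phi$,
\begin{equation}\label{eq:parts}
\ip{1-f}\sigma=\ip{1-f}S+\int k^2(1+r)\hat p\hat f\,\dk .
\end{equation}

\step{Lower bound.} Consider the non-negative measure $d\lambda:=Vk^2(1+r)\hat p^2\,dk/(2\pi)^3$. By \eqref{eq:parts} with $f=u$, and by \eqref{eq:gtheta},
\[
\int d\lambda\le\ip g\sigma\le\ip{1-\theta}\sigma .
\]
Since $|h-\frac7{12}|\le\frac5{12}$ and $S$ is a probability density, $\widehat{hS}\ge\frac7{12}\hat S-\frac5{12}$. Using $\hat G^2\hat S=\hat T=1-r^2$ and $\hat G\le1$, we get
\[
\hat G^2\,\widehat{hS}\ge\frac7{12}(1-r^2)-\frac5{12}=\frac{2-7r^2}{12}.
\]
Therefore, by \eqref{eq:Phih},
\[
Z=\int\frac{\hat G^2\,\widehat{hS}}{2r(1+r)}\,d\lambda\ge\int\frac{2-7r^2}{24r(1+r)}\,d\lambda\ge-\frac3{20}\int d\lambda .
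\]
The last step is the inequality $10+18r-17r^2\ge0$. It holds on $[0,\sqrt2]$ because the polynomial is concave and positive at both endpoints. Inserting this in \eqref{eq:split}, and using Lemma~\ref{lem:psi} and \eqref{eq:gtheta},
\[
\ip\psi{2p-p*p}\ge\Bigl(\frac16-\frac3{20}\Bigr)\ip{1-\theta}\sigma\ge\frac\rho{60}\int\theta(1-\theta).
\]

\step{Upper bound.} We use \eqref{eq:parts} with $f=\Phi$, the relation $\hat G\hat p=1-r$, and \eqref{eq:Phih}:
\begin{align*}
\ip\psi\sigma-Z&=\ip\psi S+\int k^2\hat p\cdot2r\hat\Phi\,\dk\\
&=\ip g{hS}+\ip{u-G*u}{hS}=\ip{1-G*u}{hS}\ge0 .
\end{align*}
Thus $\ip\psi{2p-p*p}\le2\ip\psi\sigma$. We conclude with $\psi\le1-\theta$ and $\sigma\le2\rho\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Existence and uniqueness at fixed $e$ are part of Lemma~\ref{lem:iter}.

\step{Regular potentials.} Take $4e=1$, divide \eqref{eq:fd} by $t-1$, and let $t\to1$. Both pairings converge, because $0\le\psi^t\le1$, $p^t\to p$ in $L^1$, $\Phi^t\to\Phi$ weakly in $L^2$, and $p,p*p\in L^1\cap L^2$. By Lemma~\ref{lem:psi}, $\ip\psi{p*p}=\ip{p*\psi}p$ lies in $[\frac16,1]$. So $V$ is differentiable, and
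\[
-eV'(e)=V\,\frac{\ip\psi{2p-p*p}}{\ip\psi{p*p}},
\]
which is \eqref{eq:ratio}. Lemma~\ref{lem:num} and \eqref{eq:Theta'} now give
\[
-\tfrac1{60}\Theta'(e)\le-V'(e)\le-24\,\Theta'(e).
\]
By scaling, this holds for every $e>0$. The mean value theorem, applied to $V-\Theta/60$ and $V-24\Theta$, gives the two non-strict inequalities in \eqref{eq:mono}.

\step{Admissible potentials.} Apply these inequalities to $v_m$ and let $m\to\infty$. The values of $\Theta$ converge by monotone convergence, and those of $V$ by Lemma~\ref{lem:iter}. By Lemma~\ref{lem:Theta}, $\Theta$ is strictly decreasing and continuous. This completes \eqref{eq:mono} and shows that $V$ is strictly decreasing and continuous. Since $\Theta\le V\le2\Theta$, the same lemma gives $\rho(e)\to0$ as $e\to0$, and $\rho(e)\ge2e/\int v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hc}]
Apply Theorem~\ref{thm:mono} to the hard core. By \eqref{eq:Thetahc} and $\Theta\le V\le2\Theta$, the limit $1/\rho_*=\lim_{e\to\infty}V(e)$ lies in $[\frac{4\pi}3,\frac{8\pi}3]$. Letting $e_2\to\infty$ in \eqref{eq:mono} gives \eqref{eq:global}.
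\end{proof}

%=====================================================================
\section{The LHY Series}\label{sec:LHY}
%=====================================================================

From now on $v$ is the hard core. We treat \eqref{eq:hc} and \eqref{eq:mu} together, using the parameters
\[
\eps:=2\sqrt e,\qquad\nu:=\frac\mu{2e}\in[0,1].
\]
The constraint in \eqref{eq:mu} says that $M=1+\nu-\sqrt{\nu^2+2\nu}$. Thus \eqref{eq:mu} is \eqref{eq:beta} at energy $(1+\nu)e$, with $\beta=M/(1+\nu)$ and $\rho=M/V$. By Lemma~\ref{lem:iter}, it has exactly one solution $(\tau,\rho)$ for each $(\eps,\nu)$, and $\tau$ is radial. Define
\begin{equation}\label{eq:Lambda}
\Lambda(\eps,\nu):=\frac{2\pi\rho}e=\frac{8\pi\rho}{\eps^2}.
\end{equation}
Since $\rho\le1/\Theta((1+\nu)e)\le2e/\pi$ by \eqref{eq:Thetahc}, we have $0<\Lambda\le4$.

\subsection{Reduction to the core}

Let $p=\rho\tau$, and define the distribution
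\[
S:=2(1+\nu-\eps^{-2}\Delta)p-p*p .
\]
It vanishes outside $B_1$. In the open ball it is the function $2(1+\nu)\rho-p*p\ge0$. On the unit sphere it has the surface density $-2\eps^{-2}\rho\,\partial_r\tau|_{1^+}\ge0$. With $|k|=\eps\kappa$ and $y:=1+\nu+\kappa^2$, we have $\hat S=2y\hat p-\hat p^2$. In particular $\hat S(0)=2(1+\nu)M-M^2=1$, so $S$ is a radial probability measure on $B_1$. Since $|\hat p|\le1\le y$,
\begin{equation}\label{eq:F}
\hat p=F(y,\hat S),\qquad F(y,z):=y-\sqrt{y^2-z}=\frac{z/y}{1+\sqrt{1-z/y^2}} .
\end{equation}
Note that $|F(y,z)|\le1/y$ for $z\in[-1,1]$.

Write $\sinc z=\sin z/z$, and regard $\hat S(k)=\int\sinc(k|x|)\,dS(x)$ as an even entire function of one variable. For $l=0,1$ and $x\in B_1$, let
\begin{equation}\label{eq:N}
N_l(\eps,\nu,S)(x):=\frac1{2\pi^2}\int_0^\infty\kappa^2y^{-l}F\bigl(y,\hat S(\eps\kappa)\bigr)^2\sinc(\eps\kappa|x|)\,d\kappa .
\end{equation}
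For any radial probability measure $S$, the bound on $F$ gives $|N_0|\le1/(8\pi)$.

Let $f:=\eps^{-3}p*p|_{B_1}$, and let $\omega$ be the uniform probability measure on the unit sphere. Since $S$ has mass $1$, it is determined by its part in the open ball:
\begin{equation}\label{eq:S}
S=\omega+\eps^2\,\Pi\Bigl(\frac{(1+\nu)\Lambda}{4\pi}-\eps f\Bigr),\qquad\Pi\phi:=\phi\,\mathbf 1_{B_1}dx-\Bigl(\int_{B_1}\phi\Bigr)\omega .
\end{equation}
Moreover,
\begin{equation}\label{eq:fix}
\Lambda=\int\frac{\exp(-\eps\sqrt{1+\nu}\,|x|)}{|x|}\,dS(x)+4\pi\eps\,N_1(\eps,\nu,S)(0),\qquad f=N_0(\eps,\nu,S).
\end{equation}
The second equation is Fourier inversion for $p*p$. The first is obtained by inverting $\hat p=(\hat S+\hat p^2)/(2y)$ at $x=0$, where $p(0)=\rho$. Together, \eqref{eq:S} and \eqref{eq:fix} form a fixed-point equation for $(\Lambda,f)$.

\subsection{Analytic continuation}

Let $\mathcal C$ be the Banach space of continuous complex radial functions on $B_1$. Let $\mathcal M$ be the set of complex radial measures on $B_1$ with total mass $1$ and total variation less than $2$. It is an open subset of a complex affine Banach space.

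\begin{lemma}\label{lem:N}
For $l=0,1$, the $\mathcal C$-valued function $N_l$ extends from $0<\eps<\frac16$ to the set
\[
\{\eps\in\mathbb C:|\eps|<\tfrac16\}\times[0,1]\times\mathcal M
\]
in such a way that $N_l$ and $\partial_\nu N_l$ are bounded, continuous, and holomorphic in $(\eps,S)$.
\end{lemma}

\begin{proof}
For $S\in\mathcal M$ we have $|\hat S(k)|\le2$ for real $k$. For complex $|k|\le1$ we have $|\hat S(k)|\le3$ and $|1-\hat S(k)|\le|k|^2$. We use the principal square root in $F$, and split the integral \eqref{eq:N} at $\kappa=3$. Below, $C$ denotes absolute constants.

\step{Small momenta.} For $\kappa\le3$ and complex $|\eps|<\frac16$,
\[
\operatorname{Re}\bigl(y^2-\hat S(\eps\kappa)\bigr)\ge2\kappa^2-|\eps|^2\kappa^2\ge\kappa^2 .
\]
So the integrand is holomorphic in $(\eps,S)$, with $|F|\le C$ and $|\partial_\nu F|\le C/\kappa$. By dominated convergence, this part has the required properties.

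\step{Large momenta.} Put $w=\kappa^{-2}$, so that $1/y=w/(1+(1+\nu)w)$. For complex $|w|\le\frac14$ we have $|1/y|\le\frac12$. By the last expression in \eqref{eq:F}, $y^{-l}F(y,z)^2$ and its $\nu$-derivative are bounded and holomorphic on $\{|w|\le\frac14,\ |z|\le3\}$, and they vanish to second order at $w=0$. By Cauchy's estimates,
\[
y^{-l}F(y,z)^2=\sum_{j\ge2}a_j(\nu,z)\kappa^{-2j},\qquad|a_j|+|\partial_\nu a_j|\le C4^j,
\]
with $a_j$ holomorphic in $z$. Let $\phi_j(k):=a_j(\nu,\hat S(k))\sinc(k|x|)$. This function is bounded by $C4^j$ on the real axis and on the unit disc. It is even in $k$, so on the disc
\[
\phi_j(k)=\sum_{n\ge0}\phi_{j,n}k^{2n},\qquad|\phi_{j,n}|\le C4^j .
\]
For real $0<\eps<\frac16$, the integral over $\kappa\ge3$ equals $\sum_{j\ge2}\eps^{2j-3}\int_{3\eps}^\infty k^{2-2j}\phi_j(k)\,dk$. We split at $k=\frac12$ and integrate the Taylor series on $[3\eps,\frac12]$. All the powers $k^{2n+2-2j}$ are even, so no logarithm arises. The result is
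\[
\sum_{j\ge2}\Biggl(\eps^{2j-3}\int_{1/2}^\infty k^{2-2j}\phi_j(k)\,dk+\sum_{n\ge0}\phi_{j,n}\,\frac{(2\eps)^{2j-3}4^{-n}-3^{3-2j}(3\eps)^{2n}}{2n+3-2j}\Biggr).
\]
Every term is holomorphic in $(\eps,S)$. For complex $|\eps|<\frac16$, the integral term is bounded by $C(4/9)^j$, and the term with indices $(j,n)$ by $C(4/9)^j4^{-n}$. The $\nu$-derivatives obey the same bounds. The series therefore converges uniformly, together with its $\nu$-derivative, and provides the extension.
\end{proof}

\begin{lemma}\label{lem:Lambda}
There is $\eps_0>0$ such that $\Lambda$ extends to a $C^1$ function on $\{|\eps|<\eps_0\}\times[0,1]$, with $\Lambda$ and $\partial_\nu\Lambda$ holomorphic in $\eps$. With $A:=\frac{32\sqrt2}{15\pi}$,
\begin{equation}\label{eq:Lexp}
\Lambda(\eps,0)=1-A\eps+\frac23\eps^2+O(\eps^3),\qquad\partial_\nu\Lambda(\eps,0)=-\frac{4\sqrt2}{3\pi}\eps+\frac23\eps^2+O(\eps^3).
\end{equation}
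\end{lemma}

\begin{proof}
Give $\mathbb C\times\mathcal C$ the maximum norm. For $X=(\Lambda,f)$ in this space, define $S$ by \eqref{eq:S}, and let $\mathcal F(\eps,\nu,X)$ be the pair of right-hand sides in \eqref{eq:fix}.

\step{The fixed point.} If $\|X\|<6$ and $|\eps|$ is small, then $S\in\mathcal M$. By Lemma~\ref{lem:N} and the integrability of $1/|x|$ on $B_1$, the maps $\mathcal F$ and $\partial_\nu\mathcal F$ are then bounded, continuous, and holomorphic in $(\eps,X)$. The value $\mathcal F(0,\nu,X)=(1,N_0(0,\nu,\omega))$ has norm $1$ and does not depend on $X$. The Schwarz lemma and Cauchy's estimate give
\[
\|\mathcal F\|\le1+C|\eps|,\qquad\|D_X\mathcal F\|\le C|\eps|\qquad\text{for }\|X\|\le5 .
\]
So for $|\eps|<\eps_0$, the map $\mathcal F$ is a uniform contraction of the ball $\|X\|\le5$. Its fixed point is holomorphic in $\eps$ and $C^1$ in $(\eps,\nu)$, and $\partial_\nu X=(1-D_X\mathcal F)^{-1}\partial_\nu\mathcal F$ is holomorphic in $\eps$. For real $\eps>0$, the pair $(\Lambda,f)$ that comes from $\tau$ is a fixed point of norm at most $4$. The two therefore coincide.

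\step{The coefficients.} Let $\eps>0$. Since $\Lambda=1+O(\eps)$ and $\int_{B_1}(|x|^{-1}-1)\,dx=\frac{2\pi}3$, formula \eqref{eq:S} gives
\begin{equation}\label{eq:first}
\int\frac{\exp(-\eps\sqrt{1+\nu}\,|x|)}{|x|}\,dS=\exp(-\eps\sqrt{1+\nu})+\frac{1+\nu}6\eps^2+O(\eps^3).
\end{equation}
In $N_1$ we may replace $\hat S$ by $1$ at a cost of $O(\eps^2)$. Indeed, $|1-\hat S(\eps\kappa)|\le\eps^2\kappa^2/6$, and $|\partial_z(F^2/y)|\le\kappa^{-2}(1+\kappa^2)^{-2}$ for $z\in[-1,1]$. Using $F(y,1)^2/y=2F(y,1)-1/y$ and $\int_0^\infty(1-\kappa^2/y)\,d\kappa=\frac\pi2\sqrt{1+\nu}$, we find
\begin{equation}\label{eq:second}
4\pi N_1(\eps,\nu,S)(0)=\sqrt{1+\nu}+\frac4\pi I(\nu)+O(\eps^2),\qquad I(\nu):=\int_0^\infty\Bigl(\kappa^2F(y,1)-\frac12\Bigr)d\kappa .
\end{equation}
By \eqref{eq:fix}, \eqref{eq:first} and \eqref{eq:second},
\[
\Lambda(\eps,\nu)=1+\frac4\pi I(\nu)\,\eps+\frac23(1+\nu)\eps^2+O(\eps^3).
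\]
The Taylor coefficients in $\eps$ are Cauchy integrals, so this expansion may be differentiated in $\nu$. Finally,
\begin{align*}
I(0)&=\Bigl[\frac{\kappa^5}5+\frac{\kappa^3}3-\frac\kappa2-\frac{(3\kappa^2-4)(\kappa^2+2)^{3/2}}{15}\Bigr]_0^\infty=-\frac{8\sqrt2}{15},\\
I'(0)&=\int_0^\infty\Bigl(\kappa^2-\frac{\kappa(1+\kappa^2)}{\sqrt{\kappa^2+2}}\Bigr)d\kappa=\Bigl[\frac{\kappa^3-(\kappa^2-1)\sqrt{\kappa^2+2}}3\Bigr]_0^\infty=-\frac{\sqrt2}3,
\end{align*}
which gives \eqref{eq:Lexp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LHY}]
By Theorem~\ref{thm:hc}, $\eps=2\sqrt{e(\rho)}$ is well defined and tends to $0$ with $\rho$. Let $\xi:=\sqrt{8\pi\rho}$. By \eqref{eq:Lambda}, $\xi=\eps\sqrt{\Lambda(\eps,0)}$. The right side is holomorphic near $\eps=0$, with derivative $1$ there. So $\eps$ is a holomorphic function of $\xi$ near $0$, and
\begin{equation}\label{eq:epsxi}
\eps=\xi+\frac A2\xi^2+O(\xi^3).
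\end{equation}
Hence $e/(2\pi\rho)=1/\Lambda(\eps,0)$ is holomorphic in $\xi$, and
\[
\frac e{2\pi\rho}=1+A\eps+\Bigl(A^2-\frac23\Bigr)\eps^2+O(\eps^3)=1+A\xi+\Bigl(\frac32A^2-\frac23\Bigr)\xi^2+O(\xi^3).
\]
Since $A\sqrt{8\pi}=\frac{128}{15\sqrt\pi}$ and $12\pi A^2=\frac{8192}{75\pi}$, this is \eqref{eq:LHY}.
\end{proof}

%=====================================================================
\section{Condensate Fraction}\label{sec:cf}
%=====================================================================

\begin{proof}[Proof of Theorem~\ref{thm:cf}]
By \eqref{eq:Lambda}, for $0\le\mu\le\eps^2/2$, equation \eqref{eq:mu} has a solution with density $\rho$ and energy $\eps^2/4$ if and only if
\begin{equation}\label{eq:implicit}
8\pi\rho=\eps^2\Lambda(\eps,2\mu/\eps^2),
\end{equation}
and this solution is then unique. For $0<\eps<\eps_0$, the right side is $C^1$ in $(\eps,\mu)$ up to $\mu=0$, by Lemma~\ref{lem:Lambda}. At $\mu=0$ its $\eps$-derivative is $\eps(2\Lambda+\eps\partial_\eps\Lambda)$, which is positive for small $\eps$. For small $\rho$, the implicit function theorem therefore gives a unique $C^1$ branch $\eps(\mu)$ near $2\sqrt{e(\rho)}$, and $e_\mu=\eps(\mu)^2/4$.

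Differentiating \eqref{eq:implicit} at $\mu=0$ gives $\eps\eps'(2\Lambda+\eps\partial_\eps\Lambda)+2\partial_\nu\Lambda=0$. Hence
\[
1-\eta=\frac{\eps\eps'}2=-\frac{\partial_\nu\Lambda(\eps,0)}{2\Lambda(\eps,0)+\eps\partial_\eps\Lambda(\eps,0)} .
\]
By Lemma~\ref{lem:Lambda}, this is holomorphic in $\eps$ near $0$, and therefore in $\xi=\sqrt{8\pi\rho}$. By \eqref{eq:Lexp} and \eqref{eq:epsxi},
\[
1-\eta=\frac{\frac{4\sqrt2}{3\pi}\eps-\frac23\eps^2}{2-3A\eps}+O(\eps^3)=\frac{2\sqrt2}{3\pi}\xi+\Bigl(\frac{4\sqrt2A}{3\pi}-\frac13\Bigr)\xi^2+O(\xi^3).
\]
Substituting the values of $A$ and $\xi$ gives \eqref{eq:cf}.
\end{proof}

\end{document}
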